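# Cantori and noise in periodic twist maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Rigorous bounds are derived for momentum transport in an area-preserving twist map, periodic in momentum, which is subjected to weak friction $\eta$ and noise of amplitude $\sigma$. Three conclusions follow: (1) Without friction, a single rotational invariant circle forces the diffusion coefficient to obey $D\le C\sigma$. If all such circles are broken, then $D\ge\sigma^{1-\delta}$ for some $\delta>0$, however small the flux through the cantori. (2) In a heat bath, where $\sigma^2=2\eta\Theta$, the two cases already differ by a power of $\eta$ at times of order $\eta^{-1/2}$, far below the relaxation time $\eta^{-1}$. (3) For the standard map, at every large $K$, one has $D\ge\sigma^{\kappa}$ with $\kappa=O(K^{-1/2}/\log K)$. Nothing is assumed about ergodicity or about the area of the stochastic region.

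---

Transport in a nonintegrable Hamiltonian system meets two kinds of barrier: invariant tori, which are impenetrable, and the cantori left when tori break, which leak through turnstiles [1]. It was recognised early that external noise alters this picture [2], and the noisy standard map has been studied by perturbative expansions and by simulation [3]. Habib, Kandrup, and Mahon [4] found numerically that weak friction and noise carry orbits of a truncated Toda potential through cantori long before the relaxation time, whereas KAM tori give way only to much stronger noise. Later simulations supported this finding and indicated that the friction plays almost no role [5].

Simulations cannot decide whether the distinction between tori and cantori survives as the noise tends to zero. Rigorous asymptotics for the diffusion coefficient $D$ are available for steady cellular flows, where $D$ is of order $\sigma$ [6], and for expanding Bernoulli maps, where $D$ has a positive limit [7]. Neither class has a mixed phase space. For twist maps without invariant circles, Addas-Zanata [8] constructed orbits and horseshoes that drift in momentum, but these may occupy zero area. I know of no published lower bound for general maps of this kind which improves on the order $\sigma^2$ of the bare noise. It is shown here that the distinction does survive, for every such map, and that the dividing line is $D\sim\sigma$.

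The systems treated are the maps $T(x,p)=(x',p')$ defined by

$$p=x'-x-\partial_1g(x,x'),\qquad p'=x'-x+\partial_2g(x,x'),\tag{1}$$

where $g$ is $C^3$, has period one in each argument, and satisfies the twist condition $\partial_1\partial_2g<1$. Such a $T$ is an area-preserving $C^2$ diffeomorphism of the plane with $T(z+(k,l))=Tz+(k+l,l)$ for integers $k,l$. It therefore acts on the cylinder and on the torus. The increment $\varphi(z)=p(Tz)-p(z)$ is periodic and has mean zero.

A *circle* will mean an invariant circle that winds around the cylinder. By Birkhoff's theorem [9], every circle is a Lipschitz graph, and if there is no circle then $p$ increases by arbitrarily large amounts along suitable orbit segments.

The perturbed evolution is

$$z_{n+1}=Tz_n+\eta\, b(z_n)+\sigma\xi_n ,\qquad z_n=(x_n,p_n),\tag{2}$$

with $\eta\ge0$ and $z_0$ uniform in the unit square. The $\xi_n$ are independent centred Gaussians with covariance $\Sigma$. For a fixed constant $B$, it is assumed that $B^{-1}\le\Sigma\le B$ and $|b(z)|\le B(1+|p|)$.

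This includes, exactly, a rotor kicked by a potential $V(x)$ and coupled to the bath used in [4], namely a friction $-\eta\dot x$ and additive white noise at temperature $\Theta$. Integrating between kicks gives (2) with $g=-V(x)$, $\sigma^2=2\eta\Theta$, and $\Sigma=\begin{pmatrix}1/3&1/2\\1/2&1\end{pmatrix}+O(\eta)$.

Transport up to an integer time $t\geq1$ is measured by

$$S(t)=\big\langle\min(M_t^2,\,t)\big\rangle,\qquad M_t=\max_{n\le t}|p_n-p_0|.\tag{3}$$

The truncation limits the weight of rare ballistic orbits.

When $\eta=0$, the chain projects to the torus, where area is stationary and the transition density is bounded below. Hence there is a bounded periodic $f$ such that $p_n+f(z_n)$ is a martingale. It follows that

$$D=\lim_{t\to\infty}\frac{\langle(p_t-p_0)^2\rangle}{2t}=\lim_{t\to\infty}\frac{\mathrm{Var}(p_t\,|\,z_0)}{2t}\tag{4}$$

exists, the second limit being the same for every $z_0$. Thus $D$ is the rate at which noisy realisations of a single initial condition spread apart. Doob's inequality gives $\limsup_t S(t)/t\le8D$.

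Below, $D$ always refers to $\eta=0$. Constants $c,C>0$ may depend on $g$, $B$, and the chosen exponents, but never on $\sigma$, $\eta$, or $t$.

**Theorem 1.** *Let $\sigma>0$ be sufficiently small and let $\eta t\le\sigma$.*

*(a) If $T$ has a circle, then $D\le C\sigma$, and for every $\epsilon>0$*

$$S(t)\le C_\epsilon\,\sigma^{-\epsilon}(1+\sigma t).$$

*(b) If $T$ has no circle, there is a $\delta>0$, depending only on $T$, such that $D\ge\sigma^{1-\delta}$ and*

$$S(t)\ge\sigma^{1-\delta}\,t\qquad\text{whenever }t\ge C\log(1/\sigma).$$

In particular, $D=O(\sigma)$ if and only if a circle exists. For a heat bath at fixed $\Theta$, the theorem applies up to $t_*=\lfloor(2\Theta/\eta)^{1/2}\rfloor$, and there it gives

$$S(t_*)\le C_\epsilon\,\eta^{-\epsilon}\ \ \text{with a circle},\qquad S(t_*)\ge c\,\eta^{-\delta/2}\ \ \text{without one}.\tag{5}$$

The exponent in (b) comes from a quantitative bound.

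**Theorem 2.** *Let $\mu$ be an ergodic invariant measure of $T$ on the torus, with entropy $h>0$, largest Lyapunov exponent $\chi$, and drift $\int\varphi\,d\mu\neq0$. Let $\kappa>1-h/\chi$. Then, for sufficiently small $\sigma$, one has $D\ge\sigma^\kappa$, and $S(t)\ge\sigma^\kappa t$ whenever $t\ge C\log(1/\sigma)$ and $\eta t\le\sigma$.*

The measure $\mu$ may be singular, and Ruelle's inequality gives $h\le\chi$. The exponent has a simple interpretation. Orbits that shadow a horseshoe for the $\chi^{-1}\log(1/\sigma)$ steps needed to amplify the noise fill an area of about $\sigma^{1-h/\chi}$. The proof shows that the rest of the phase space cannot cancel their contribution.

The first step is to remove the friction. Write $S_\eta$ and $S_0$ for (3) with and without friction, at the same $\sigma$ and $\Sigma$.

**Lemma 1.** *If $\eta t\le\sigma$ and $0<\epsilon<1$, then*

$$S_\eta(t)/t\le C_\epsilon\,(S_0(t)/t)^{1-\epsilon},\qquad S_0(t)/t\le C_\epsilon\,(S_\eta(t)/t)^{1-\epsilon}.$$

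*Proof.* Let $\tau$ be the first time at which $|p_n-p_0|\ge\sqrt t$, or $t$ if that is smaller. The variable $X=\min(M_t^2/t,1)$ depends only on the path up to $\tau$. Put $a_n=(\eta/\sigma)\Sigma^{-1/2}b(z_n)$. Since $|p_n|\le1+\sqrt t$ for $n<\tau$,

$$\sum_{n<\tau}|a_n|^2\le C\eta^2t^2/\sigma^2\le C.$$

The law of the stopped path with friction has density

$$L=\exp\sum_{n<\tau}\Big(a_n\cdot\Sigma^{-1/2}\xi_n-\tfrac12|a_n|^2\Big)$$

with respect to the law without friction. Comparison with the exponential martingale of $qa_n$ gives $\langle L^q\rangle_0\le C_q$ for every real $q$. Now apply Hölder's inequality to $\langle X\rangle_\eta=\langle LX\rangle_0$ and to $\langle X\rangle_0=\langle L^{-1}X\rangle_\eta$, using $0\le X\le1$. ∎

The upper bound uses a discrete form of the forward–backward martingale decomposition of Lyons and Zheng [10].

*Proof of Theorem 1(a).* Take $\eta=0$ first. Let the circle be $p=\gamma(x)$, and set $N(z)=\lfloor p-\gamma(x)\rfloor$. The vertical integer translates of the circle are invariant, and $T$ preserves the two ends of the cylinder. Hence $N\circ T=N$. Also, $N-p$ is bounded.

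Split $\xi_n=\xi_n'+\xi_n''$ into independent Gaussians of covariance $\Sigma/2$, and let $y_n=Tz_n+\sigma\xi_n'$. The function

$$F(y,v)=N(y+\sigma v)-\langle N(y+\sigma\xi'')\rangle_{\xi''}$$

is periodic in $y$, and

$$N(z_{n+1})-N(z_n)=F(y_n,\xi_n'')-F(y_n,-\xi_n').\tag{6}$$

The first terms on the right are martingale differences.

The second terms are martingale differences in reversed time. Indeed, for any fixed noise sequence, $y_n$ modulo $\mathbb Z^2$ is the image of $z_0$ under an area-preserving map. It is therefore uniform and independent of the noise. Consequently $\xi_n'$ is independent of the collection consisting of $y_n$ modulo $\mathbb Z^2$, $\xi_n''$, and all later noise. This collection determines all later terms, and $-\xi_n'$ has the same law as $\xi_n''$.

For real $d$ one has $\int_0^1(\lfloor q+d\rfloor-\lfloor q\rfloor)^2dq\le|d|+d^2$. Since $\gamma$ is Lipschitz, each term on the right of (6) thus has mean square at most $C\sigma$. Doob's inequality, applied to the forward and backward sums, gives

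$$\langle M_t^2\rangle\le C(1+\sigma t).$$

So $D\le C\sigma$. By Lemma 1, $S_\eta(t)\le C_\epsilon t\,(t^{-1}+\sigma)^{1-\epsilon}\le C_\epsilon\sigma^{-\epsilon}(1+\sigma t)$. ∎

The lower bound rests on the observation that, if transport is slow, certain conditional expectations are nearly invariant and nearly constant on the scale $\sigma$. Let $\eta=0$, fix $t$, put $\theta=t^{-1/2}$, and define

$$u_m(z)=\langle e^{i\theta p_m}\,|\,z_0=z\rangle .$$

Then $|u_m|\le1$ and $u_m(z+(k,l))=e^{i\theta l}u_m(z)$. Moreover $u_{m+1}=w_m\circ T$, where $w_m(z)=\langle u_m(z+\sigma\xi)\rangle$. With $\|\cdot\|$ the $L^2$ norm on the unit square, set

$$e_m=\|u_m\|^2-\|u_{m+1}\|^2=\|u_m\|^2-\|w_m\|^2,\qquad A=4S(t)/t .$$

Since $\|u_0\|=1$, for every $m\le t$,

$$\sum_{l<m}e_l+\|u_m-u_0\|^2=2-2\,\mathrm{Re}\int u_m\bar u_0=\big\langle|e^{i\theta(p_m-p_0)}-1|^2\big\rangle\le A.\tag{7}$$

**Lemma 2.** *Let $Y,Y'$ be random points of the plane whose projections to the torus have densities at most $\Gamma$. If $|Y-Y'|\le C\sigma$, then*

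$$\langle|u_m(Y)-u_m(Y')|^2\rangle\le C'\,\Gamma e_m .$$

*If instead $|TY-Y'|\le C\sigma$, the same bound holds for $u_{m+1}(Y)-u_m(Y')$.*

*Proof.* Expand $u_m$ in plane waves with wave vectors $q\in2\pi\mathbb Z^2+(0,\theta)$. Passing to $w_m$ multiplies each coefficient by $e^{-s/2}$, where $s=\sigma^2q\cdot\Sigma q$. Both $(1-e^{-s/2})^2$ and $se^{-s}$ are at most $1-e^{-s}$. Hence

$$\|u_m-w_m\|^2\le e_m,\qquad\sigma^2\|\nabla w_m\|^2\le Ce_m .$$

Let $\mathcal M$ be the Hardy–Littlewood maximal function of the periodic function $|\nabla w_m|$, so that $\|\mathcal M\|\le C\|\nabla w_m\|$. The standard pointwise inequality [11]

$$|w_m(y)-w_m(y')|\le C|y-y'|\,\big(\mathcal M(y)+\mathcal M(y')\big)$$

and the density bounds give $\langle|w_m(Y)-w_m(Y')|^2\rangle\le C\Gamma e_m$. Replacing $w_m$ by $u_m$ at either point costs a mean square of at most $\Gamma e_m$.

For the second claim, use $u_{m+1}(Y)=w_m(TY)$ and note that $TY$ also has density at most $\Gamma$. ∎

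Lemma 2 will be applied along a chain of random points which follows stable and unstable manifolds, in the spirit of Hopf's ergodicity argument. Given $\mu$ and $\kappa$ as in Theorem 2, choose $0<\lambda_-<\chi<\lambda_+$ and $0<h'<h$ such that

$$\kappa_0:=\frac{\lambda_+}{\lambda_-}-\frac{h'}{\lambda_+}<\kappa .$$

The measure $\mu$ has exponents $\pm\chi\neq0$. Katok's theorem, in the form of Theorem 3.3 of [12], therefore provides a horseshoe $\Lambda$ (a transitive, locally maximal hyperbolic Cantor set) and an integer $\ell$ with the following properties:

- The topological entropy of $\Lambda$ exceeds $h'$.
- All invariant measures on $\Lambda$ are so close to $\mu$ in the weak topology that their drift is nonzero.
- On $\Lambda$, the expansion of $E^u$ under $T^\ell$, and that of $E^s$ under $T^{-\ell}$, lie strictly between $e^{\lambda_-\ell}$ and $e^{\lambda_+\ell}$.

After replacing $\ell$ by a multiple, one also has $\|DT^{\pm\ell}\|<e^{\lambda_+\ell}$ on a neighbourhood $U$ of $\Lambda$.

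Let $\nu$ be the measure of maximal entropy on $\Lambda$, and let $\rho=\int\varphi\,d\nu\ne0$. The Gibbs property [13] says that, for some $r_0>0$, the set of points that stay within $r_0$ of a given orbit of $\Lambda$ for $n$ consecutive times has $\nu$-measure at most $Ce^{-h'n}$.

For $\zeta\in\Lambda$, parametrise the local stable and unstable curves by arclength as $\gamma^s_\zeta(s)$ and $\gamma^u_\zeta(s)$, $|s|\le r$, with a measurable choice of orientation. Lift them periodically to the plane. For $j,k\ge0$ define

$$\alpha_j(\zeta,s)=T^j\gamma^s_\zeta(s)-T^j\zeta,\qquad\beta_k(\zeta,s)=T^{-k}\gamma^u_\zeta(s)-T^{-k}\zeta .$$

These vectors are periodic in $\zeta$. By the stable manifold theorem, the directions of $\partial_s\alpha_j$ and $\partial_s\beta_k$ tend uniformly to $E^s(T^j\zeta)$ and $E^u(T^{-k}\zeta)$ as $r\to0$. The strict bounds above therefore persist for small $r$ and give

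$$c\,e^{-\lambda_+j}\le|\partial_s\alpha_j|\le Ce^{-\lambda_-j},\qquad|\alpha_j|\le Cr\,e^{-\lambda_-j},\tag{8}$$

and likewise for $\beta_k$, with constants independent of $r$.

Now let $\zeta$ have law $\nu$, lifted to the unit square, and let $s,s'$ be independent of $\zeta$ and of each other, and uniform on $[-r,r]$. Put

$$Y_{j,k}(\zeta)=\zeta+\alpha_j(T^{-j}\zeta,s)+\beta_k(T^k\zeta,s').\tag{9}$$

Because $D^2T$ is bounded,

$$T(\zeta+\alpha+\beta)=T(\zeta+\alpha)+T(\zeta+\beta)-T\zeta+O(|\alpha||\beta|).$$

Hence, for $k\ge1$,

$$TY_{j,k}(\zeta)=Y_{j+1,k-1}(T\zeta)+O\big(e^{-\lambda_-(j+k)}\big).\tag{10}$$

**Lemma 3.** *If $r$ is fixed small enough, the projection of $Y_{j,k}(\zeta)$ to the torus has density at most*

$$C\exp\big[(\lambda_+-h'\lambda_-/\lambda_+)(j+k)\big].$$

*Proof.* Fix $\zeta$. The two curves in (9) have tangents in narrow cones about the uniformly transverse lines $E^s(\zeta)$ and $E^u(\zeta)$. Hence $(s,s')\mapsto Y_{j,k}(\zeta)$ is injective, and by (8) its Jacobian is at least $c\,e^{-\lambda_+(j+k)}$. Its image $R(\zeta)$ has diameter $O(r)$. The conditional density is thus at most $Ce^{\lambda_+(j+k)}$ on $R(\zeta)$ and zero elsewhere. It remains to bound $\nu\{\zeta:y\in R(\zeta)\}$ for fixed $y$.

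Write $y=\zeta+\alpha+\beta$ as in (9). The point $\bar y=\zeta+\alpha$ lies on the stable curve of $\zeta$, so its forward orbit stays within $Cr$ of that of $\zeta$. Also $|y-\bar y|\le Cre^{-\lambda_-k}$. As long as the segment joining the images of $y$ and $\bar y$ lies in $U$, each application of $T^\ell$ multiplies their distance by at most $e^{\lambda_+\ell}$. By induction, for small $r$,

$$|T^{m\ell}y-T^{m\ell}\bar y|\le Cr\,e^{\lambda_+m\ell-\lambda_-k}\le Cr\qquad\text{for }0\le m\ell\le k\lambda_-/\lambda_+ .$$

Intermediate times cost only a constant factor. The same argument applies backwards, with $\zeta+\beta$ in place of $\bar y$. Therefore

$$|T^my-T^m\zeta|\le C_1r\qquad\text{for }-j\lambda_-/\lambda_+\le m\le k\lambda_-/\lambda_+ ,$$

with $C_1$ independent of $r$.

Choose $2C_1r\le r_0$. Any two points $\zeta$ with $y\in R(\zeta)$ then stay within $r_0$ of each other throughout this window. By the Gibbs property and the invariance of $\nu$, such points have measure at most $C\exp[-h'(j+k)\lambda_-/\lambda_+]$. ∎

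*Proof of Theorem 2.* Take $\eta=0$, let $n=\lceil\lambda_-^{-1}\log(1/\sigma)\rceil$, and assume $t\ge2n+2$. By Lemma 3 and the invariance of $\nu$, all the points $Y_{j,k}(T^l\zeta)$ with $j+k\in\{n,n+1\}$ have density at most

$$\Gamma=C\sigma^{-\kappa_0}.$$

For these points the error in (10) is $O(\sigma)$. By (8), so are the differences $Y_{0,n}-Y_{0,n+1}$ and $Y_{n+1,0}-Y_{n,0}$, taken at a common base point.

For $n+1\le m\le t-1$, consider the chain

$$\begin{aligned}u_m(Y_{0,n}(\zeta))&\to u_m(Y_{0,n+1}(\zeta))\to u_{m-1}(Y_{1,n}(T\zeta))\to\cdots\to u_{m-n-1}(Y_{n+1,0}(T^{n+1}\zeta))\\&\to u_{m-n-1}(Y_{n,0}(T^{n+1}\zeta))\to u_{m-n}(Y_{n-1,1}(T^n\zeta))\to\cdots\to u_{m-1}(Y_{0,n}(T\zeta)).\end{aligned}$$

It makes one small jump, runs forward for $n+1$ steps, makes another small jump, and runs back for $n$ steps. Lemma 2 applies to every link, and each $e_l$ is used at most three times. Writing $Y=Y_{0,n}$, one obtains

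$$\big\langle|u_m(Y(\zeta))-u_{m-1}(Y(T\zeta))|^2\big\rangle^{1/2}\le d_m:=C\,\Gamma^{1/2}\sum_{l=m-n-1}^{m}e_l^{1/2}.\tag{11}$$

By (7) and the Cauchy–Schwarz inequality,

$$\sum_md_m\le Cn\,(\Gamma At)^{1/2}.$$

Define $G_m(\zeta)=e^{-i\theta p(\zeta)}u_m(Y(\zeta))$. This is periodic in $\zeta$, and $|G_m|\le1$. From (7), the density bound, and $|Y(\zeta)-\zeta|\le C$,

$$\langle|G_m-1|\rangle\le(\Gamma A)^{1/2}+C\theta .\tag{12}$$

Multiplying the difference in (11) by $e^{-i\theta p(\zeta)}$ and averaging gives

$$\big|\langle G_m\rangle-\langle e^{i\theta\varphi(\zeta)}G_{m-1}(T\zeta)\rangle\big|\le d_m .$$

Since $\nu$ is invariant, the second average equals

$$\langle G_{m-1}\rangle+\langle e^{i\theta\varphi}-1\rangle+\big\langle(e^{i\theta\varphi(\zeta)}-1)(G_{m-1}(T\zeta)-1)\big\rangle .$$

Together with (12), this yields

$$\big|\langle G_m\rangle-\langle G_{m-1}\rangle-i\theta\rho\big|\le d_m+C\theta^2+C\theta(\Gamma A)^{1/2}.$$

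Sum over the values of $m$, of which there are at least $t/2$. The terms $\langle G_m\rangle$ telescope, and $\theta^2t=1$, so

$$\tfrac12|\rho|\sqrt t\le C+Cn\,(\Gamma At)^{1/2}.$$

For small $\sigma$ the time $t$ is large, and the first term on the right can be absorbed. Thus $A\ge c/(\Gamma n^2)$, that is,

$$S_0(t)\ge\frac{c\,\sigma^{\kappa_0}}{\log^2(1/\sigma)}\;t.\tag{13}$$

Letting $t\to\infty$ gives the bound on $D$. Lemma 1, with $\epsilon$ so small that $\kappa_0/(1-\epsilon)<\kappa$, gives the bound with friction. ∎

To complete Theorem 1, a suitable measure must be found whenever there is no circle. Results of this type were obtained by Nielsen–Thurston theory in [8]. The direct proof below uses the sub- and supersolution method of Angenent [14].

**Lemma 4.** *If $T$ has no circle, it has an ergodic measure on the torus with positive entropy and positive drift.*

*Proof.* Write $\Delta x_n=x_{n+1}-2x_n+x_{n-1}$. Orbits of $T$ correspond to sequences satisfying $E(x)=0$, where

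$$E_n(x)=\Delta x_n-\partial_1g(x_n,x_{n+1})-\partial_2g(x_{n-1},x_n).$$

For integer sequences $k$ one has $E(x+k)=E(x)+\Delta k$. A critical point $x_*\in[0,1)$ of $g(x,x)$ gives a constant solution.

By the twist condition, $E_n$ increases with $x_{n\pm1}$, so the map $x\mapsto x+\epsilon E(x)$ preserves order for small $\epsilon>0$. If $x^-\le x^+$ and $E(x^-)\ge0\ge E(x^+)$, the iterates of $x^-$ under this map increase and are bounded by $x^+$. They therefore converge to a solution lying between $x^-$ and $x^+$.

The main step is to construct a finitely supported sequence $\omega$ with

$$E(x_*+\omega)\le-\mathbf 1_{\{0\}}.\tag{14}$$

By Birkhoff's theorem there are orbit segments $y_0,\dots,y_N$ for which $\sum_{0<n<N}\Delta\lfloor y\rfloor_n$ is arbitrarily large. Let $\psi_n=y_n-\lfloor y_n\rfloor$ for $0\le n\le N$, and $\psi_n=x_*$ otherwise. Then:

- $E_n(\psi)=-\Delta\lfloor y\rfloor_n$ for $0<n<N$;
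- $E_n(\psi)\le C_0$ at the four sites $-1,0,N,N+1$, where $C_0$ is an integer depending only on $g$;
- $E_n(\psi)=0$ elsewhere.

Thus, for a suitable segment, $E(\psi)\le-v$ for a finitely supported integer sequence $v$ with $V:=\sum v_n\ge1$.

Put $n_0=\sum nv_n$ and $v'=(V-1)\mathbf 1_{\{0\}}+\mathbf 1_{\{n_0\}}$. The sequence $v-v'$ has zero sum and zero first moment, so it equals $\Delta k$ for a finitely supported integer sequence $k$. Then

$$E(\psi+k)\le-v'\le-\mathbf 1_{\{n_0\}}.$$

Shifting the index of $\psi+k-x_*$ gives (14).

Choose an integer $L$ such that $|\omega|\le L$ and $\omega$ is supported in $[-L,L]$, and let $Q=8L+5$. For any set $J$ with $2Q\mathbb Z\subset J\subset Q\mathbb Z$, take an integer sequence $c$ with $\Delta c=\mathbf 1_J$, and put

$$x^-=x_*+c,\qquad x^+=x_*+c+L+\sum_{j\in J}\omega(\cdot-j).$$

No three consecutive sites meet two of the translated supports. Hence (14) gives $E(x^+)\le0$, while $E(x^-)=\mathbf 1_J\ge0$ and $x^-\le x^+$. There is therefore an orbit $x^J$ with

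$$0\le x^J_n-x_*-c_n\le2L.\tag{15}$$

Let $\mathcal K$ be the closure in the torus of the union of these orbits. By (15), any $n$ consecutive values of $\varphi$ along an orbit in $\mathcal K$ sum to at least $n/(2Q)-C$. Every invariant measure on $\mathcal K$ thus has drift at least $1/(2Q)$.

Suppose that the orbits for $J$ and $\tilde J$ stay within a sufficiently small fixed distance on the torus for $0\le n\le2mQ$. Then $x^J-x^{\tilde J}$ stays within distance one of an affine function of $n$. By (15), $c-\tilde c$ stays within $2L+1$ of an affine function. But the second difference of $c-\tilde c$ with step $Q$, at a site $jQ$, equals $Q(\mathbf 1_J-\mathbf 1_{\tilde J})(jQ)$, and $Q>4(2L+1)$. So $J$ and $\tilde J$ agree in $(0,2mQ)$.

This gives $2^m$ separated orbit segments of length $2mQ$, and $\mathcal K$ has topological entropy at least $(\log2)/(2Q)$. The variational principle supplies the required measure. ∎

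Theorem 1(b) now follows from Theorem 2, with any $\delta<h/\chi$.

The size of the exponent can be estimated for the standard map, for which $\Delta x_n=(K/2\pi)\sin2\pi x_n$. MacKay and Percival [15] proved that this map has no circle when $K\ge63/64$, so Theorem 1(b) applies throughout that range. For large $K$, the anti-integrable coding of Aubry and Abramovici [16] gives much more. Related horseshoes of nearly full dimension were constructed by Duarte [17].

**Theorem 3.** *There are absolute constants $K_0$ and $C$ such that, for the standard map with any $K\ge K_0$, the conclusions of Theorem 2 hold with $\kappa=C/(\sqrt K\log K)$.*

*Proof.* All constants in this proof are absolute. Put $R=K/2\pi$, $f(x)=R\sin2\pi x$, and $M=\lfloor R\rfloor-3$. Let $f_\pm^{-1}$ be the inverse branches of $f$ with values in $[-\frac14,\frac14]$ and $[\frac14,\frac34]$. At $f_\pm^{-1}(v)$ the slope $|f'|$ equals

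$$W(v)=2\pi\sqrt{R^2-v^2},$$

which is at least $2\pi\sqrt R$ for $|v|\le R-1$.

Use the symbols $(m,\pm)$, where $m$ is an integer with $2\le|m|\le M$ and $m\ne-M$. For any sequence of symbols, the map

$$y_n\mapsto f^{-1}_{\pm_n}(m_n+\Delta y_n)$$

sends $[-\frac14,\frac34]^{\mathbb Z}$ to itself, since $|\Delta y_n|\le2$. It is a contraction for large $R$. If $y$ is its fixed point and $c$ is an integer sequence with $\Delta c=m$, then $y+c$ is an orbit. The orbit on the torus determines $y$, and hence the symbols. This embeds the full shift in the torus map.

Let $\mu$ be the image of the Bernoulli measure that gives $(m,\pm)$ the probability

$$\frac1{Z\,(W(|m|-2)+3)},$$

where $Z$ is the normalisation. Its drift is the mean of $m$, which is positive because only $-M$ has been removed from a symmetric set.

The linearised recurrence $\delta x_{n+1}=(2+f'(y_n))\delta x_n-\delta x_{n-1}$ expands the maximum norm by at most $|f'(y_n)|+3\le W(|m_n|-2)+3$. Therefore

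$$\chi\le\big\langle\log(W(|m|-2)+3)\big\rangle=h-\log Z .$$

Since $1/W$ is increasing on $[0,R)$,

$$Z\ge4\sum_{j=0}^{M-3}\frac1{W(j)+3}\ge(1-CR^{-1/2})\,\frac2\pi\arcsin\frac{M-3}{R}\ge1-CR^{-1/2}.$$

Each symbol has probability at most $CR^{-1/2}$, so $\chi\ge h\ge\frac12\log R-C$. Hence $1-h/\chi\le C/(\sqrt K\log K)$, and Theorem 2 applies. ∎

The limits of these results should be stated. They concern twist maps and kicked rotors, and no theorem is claimed for the Toda flow itself. They give no estimate of the intrinsic diffusion at $\sigma=0$, and they do not address the logarithmic fits of [4,5]. The exponent $\delta$ and the threshold on $\sigma$ depend on the map, and it is not shown that a twist map attains the upper bound $D\le C\sigma$.

Within this setting, the contrast observed in [4] holds in the limit of vanishing noise. With $t_R=1/\eta$ the relaxation time and $t_{cr}=1$ the crossing time, one invariant circle keeps the spread $S$ below every positive power of $t_R$ up to times of order $(t_Rt_{cr})^{1/2}$. Once the last circle has broken, $S$ has by then reached a positive power of $t_R$, however small the flux through the cantori.
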